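\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\title{Tur\'an numbers of triangulated spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Newman and Pavelka conjectured that $O(n^{k-k/(2^k-2)})$ edges force a triangulated sphere in a $k$-uniform hypergraph. They proposed to approach this exponent by embedding fixed triangulations. We show that this cannot be done, whichever triangulations are used.
\begin{itemize}
\item There is an absolute constant $\varepsilon>0$ such that every triangulation $K$ of $S^3$ satisfies
\[\ex(n,K)\gg n^{26/7+\varepsilon}.\]
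\item If $k\ge 4$ and $2^k\not\equiv 2,3 \pmod k$, then there is $\varepsilon_k>0$ such that every triangulation $K$ of $S^{k-1}$ satisfies
\[\ex(n,K)\gg n^{k-k/(2^k-2)+\varepsilon_k}.\]
\end{itemize}
The proof combines multilinear forms over finite fields with a stability version of the balanced lower bound theorem. The conjecture itself, in which all triangulations are forbidden at once, is not decided here.
\end{abstract}

\section{Introduction}
Let $\mathcal F$ be a $k$-uniform hypergraph, or a family of them. The Tur\'an number $\ex(n,\mathcal F)$ is the largest number of edges in a $k$-uniform hypergraph on $n$ vertices that contains no copy of (a member of) $\mathcal F$. We regard a triangulation of the sphere $S^{k-1}$ as the $k$-uniform hypergraph of its facets. We write $\ex(n,S^{k-1})$ when all triangulations are forbidden. This paper concerns the following exponent.

\begin{definition}
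For $k\ge 2$, let $\alpha_k$ be the infimum of the numbers $\alpha$ for which some triangulation $K$ of $S^{k-1}$ satisfies $\ex(n,K)\ll n^{\alpha}$.
\end{definition}

The notation $X\ll Y$, or $Y\gg X$, stands for $X\le CY$ for large $n$, where $C$ may depend on the forbidden hypergraph but not on $n$. We also put
\[s_k=\frac{2^k-2}{k},\qquad t_k=\left\lceil\frac{2^k-3}{k}\right\rceil.\]

Brown, Erd\H os and S\'os \cite{BES} proved that $\ex(n,S^2)$ has order $n^{5/2}$. In response to a question of Linial, Keevash, Long, Narayanan and Scott \cite{KLNS} and Long, Narayanan and Yap \cite{LNY} obtained power savings for homeomorphs of arbitrary complexes, with exponents depending only on the dimension. The latter authors pointed out that the correct exponent is unknown even for spheres of dimension at least three. Newman and Pavelka then proved the following bounds.

\begin{theorem}[\textbf{Newman--Pavelka}, \cite{NP}]
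For $k\ge 4$, we have $\ex(n,S^{k-1})\ll n^{k-2^{2-k}}$. If $\mathcal S$ is a family of triangulations of $S^{k-1}$ having at most $C^m$ members with $m$ facets for every $m$, then
\[\ex(n,\mathcal S)\gg n^{k-1/s_k}.\]
\end{theorem}

They conjectured that $\ex(n,S^{k-1})\ll n^{k-1/s_k}$, and that the same exponent holds for homeomorphs of every complex of dimension $k-1$. To come within $\epsilon$ of this exponent, they proposed to embed a single subdivision chosen in terms of $\epsilon$ \cite[Section 5]{NP}. For spheres, this raises the question of whether $\alpha_k=k-1/s_k$.

The known bounds are
\begin{equation}\label{known}
k-\frac1{s_k}\le \alpha_k\le k-2^{2-k}.
\end{equation}
The lower bound follows from the deletion method and a theorem of Goff, Klee and Novik \cite{GKN}. The upper bound comes from iterated suspensions of long even cycles, by the argument of \cite{NP} and the even cycle theorem \cite{BS}. The two sides of \eqref{known} agree for $k=2$ and $k=3$, so fixed triangulations do approach the true exponent in dimensions one and two. The deletion method cannot improve the lower bound, as connected sums of many cross-polytopes show.

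Our main result answers the question in the negative.

\begin{theorem}\label{main}
Let $k\ge 4$ and suppose that $2^k\not\equiv 2,3\pmod k$. There is $\varepsilon_k>0$, depending only on $k$, such that every triangulation $K$ of $S^{k-1}$ satisfies
\[\ex(n,K)\gg n^{k-1/s_k+\varepsilon_k}.\]
In particular, $\alpha_k>k-1/s_k$.
\end{theorem}

The hypothesis holds for every multiple of $4$, and also for $k=6,9,10$, for example. It fails when $k$ is prime. In the first open dimension we obtain the following.

\begin{corollary}
For triangulations of $S^3$, we have $26/7<\alpha_4\le 15/4$.
\end{corollary}

In high dimensions the exponent is explicit.

\begin{theorem}\label{large}
For $k\ge 19$, every triangulation $K$ of $S^{k-1}$ satisfies
\[\ex(n,K)\gg n^{k-1/t_k}.\]
For instance, if $k\ge 32$ is a power of two, then $\ex(n,K)\gg n^{k-k/2^k}$.
\end{theorem}

These theorems do not disprove the conjecture on $\ex(n,S^{k-1})$, because the hypergraph that avoids $K$ depends on $K$. We return to this point in the last section.

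Theorems \ref{main} and \ref{large} rest on one small configuration. The \emph{box} $B_k$ is the complete $k$-partite $k$-uniform hypergraph with parts of size two, that is, the boundary of the $k$-dimensional cross-polytope. Let $B_k^-$ be the box with two adjacent facets removed, where \emph{adjacent} means sharing $k-1$ vertices.

\begin{theorem}\label{multi}
For $k\ge 4$, we have $\ex(n,B_k^-)\gg n^{k-1/t_k}$.
\end{theorem}

The proof adapts the random multilinear construction of Conlon, Pohoata and Zakharov \cite{CPZ} for the full box. Their bounds for $B_3$ and $B_4$ were recently improved by Menezes \cite{M3,M4}. Avoiding the full box is not enough for us, since no sphere contains it properly.

A pure complex whose facets have $k$ vertices is \emph{balanced} if its graph has a proper $k$-colouring. The next theorem shows that $B_k^-$ is present whenever a balanced sphere is nearly as sparse as possible.

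\begin{theorem}\label{dichotomy}
For every $k\ge 4$ there is $c_k>0$ such that every balanced triangulation of $S^{k-1}$ contains either $B_k^-$, or a subhypergraph with $v>k$ vertices and $e$ edges satisfying
\[e-1\ge (s_k+c_k)(v-k).\]
For $k\ge 5$, one can take $c_k=s_{k-2}/k^3$.
\end{theorem}

We deduce this from a stability theorem. For a complex $K$ with $v(K)$ vertices and $f(K)$ facets, each of size $k$, define the \emph{defect}
\[\Delta(K)=f(K)-2-s_k\big(v(K)-k\big).\]
It is non-negative for balanced spheres \cite{GKN}. A \emph{missing facet} is a set of $k$ vertices that is not a face, although all its proper subsets are. A complex without missing facets is \emph{prime}. A \emph{homology sphere} is a pure complex in which the link of every face, including the empty face, has the $\mathbb F_2$-homology of a sphere of the same dimension as that link.

\begin{theorem}\label{stability}
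For every $k\ge 4$ there is $C_k>0$ with the following property. Let $K\neq B_k$ be a balanced homology sphere of dimension $k-1$ whose vertex links are all prime. Then
\[v(K)\le C_k\,\Delta(K).\]
For $k\ge 5$, one can take $C_k=k^3/s_{k-2}$.
\end{theorem}

\section{Proofs of Theorems \ref{main}, \ref{large} and \ref{multi}}

\paragraph{Proof of Theorem \ref{multi}:}
Write $t=t_k$, so that $k(t-1)<2^k-3$. Let $q$ be a large prime, let $V=\mathbb F_q^t$, and let $T\colon V^k\to\mathbb F_q$ be a uniformly random multilinear form. Consider the $k$-partite hypergraph on $k$ copies of $V$ whose edges are the tuples $x=(x_1,\dots,x_k)$ with $T(x)=1$.

For $h\in V^k$ and $S\subset[k]$, let $T_S(x,h)$ be the value of $T$ at the tuple that agrees with $h$ on $S$ and with $x$ elsewhere. For $j\in[k]$, let $\mathcal A_j$ consist of the non-empty subsets of $[k]$ that do not contain $[k]\setminus\{j\}$. This family has $2^k-3$ members, among them all singletons. Call an edge $x$ \emph{bad} if there are $j\in[k]$ and non-zero vectors $h_1,\dots,h_k$ such that
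\begin{equation}\label{bad}
T_S(x,h)=0\qquad\text{for all }S\in\mathcal A_j.
\end{equation}

Every copy of $B_k^-$ contains a bad edge. Indeed, such a copy has two vertices $x_i,x_i'$ in the $i$-th part. We can name them so that, for some $j$, the two omitted facets are those using $x_i'$ for every $i\ne j$. Put $h_i=x_i'-x_i$. For $S\in\mathcal A_j$, multilinearity expresses $T_S(x,h)$ as an alternating sum of values of $T$ on edges of the copy. Hence
\[T_S(x,h)=\sum_{R\subset S}(-1)^{|S\setminus R|}=0.\]

Now fix $x$ with all $x_i\ne0$. It is an edge with probability $1/q$. If it is an edge and \eqref{bad} holds, then the equation for $S=\{i\}$ shows that $h_i$ and $x_i$ are linearly independent. For any fixed $h$ with this property for all $i$, the $2^k$ values $T_S(x,h)$ are independent and uniform, because they are evaluations of $T$ at linearly independent tensors.

The system \eqref{bad} is unchanged when the $h_i$ are rescaled separately. For each $j$, it is therefore enough to test at most $(2q^{t-1})^k$ tuples $h$. Thus
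\[\Pr\big(x\text{ is bad}\mid T(x)=1\big)\le k2^kq^{k(t-1)-(2^k-3)}\le \frac{k2^k}{q}.\]
So, for some $T$, at least $(q^t-1)^k/(2q)$ edges are not bad. They form a $B_k^-$-free hypergraph on $kq^t$ vertices. By Bertrand's postulate we may choose $q$ with $n\ll kq^t\le n$, and this gives $\gg n^{k-1/t}$ edges. $\square$

\paragraph{Proofs of Theorems \ref{main} and \ref{large}:}
We use Theorem \ref{dichotomy}, which is proved in the next section. Let $K$ be a triangulation of $S^{k-1}$. If $K$ is not balanced, then complete $k$-partite hypergraphs avoid it, and $\ex(n,K)\gg n^k$. If $K$ contains $B_k^-$, then Theorem \ref{multi} applies.

In the remaining case, $K$ has a subhypergraph $F$ with $v>k$ vertices and $e$ edges, where $e-1\ge(s_k+c_k)(v-k)$. Choose each $k$-subset of $[n]$ independently with probability $p=\eta n^{-(v-k)/(e-1)}$. The expected number of copies of $F$ is at most $n^vp^e=\eta^{e-1}pn^k$. Taking $\eta$ small and deleting an edge from each copy, we get
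\[\ex(n,K)\ge\ex(n,F)\gg n^{k-1/(s_k+c_k)}.\]
In every case, therefore,
\[\ex(n,K)\gg n^{k-1/\min\{t_k,\,s_k+c_k\}}.\]

The integer $kt_k$ is the least multiple of $k$ that is at least $2^k-3$. Under the hypothesis of Theorem \ref{main}, it is at least $2^k-1$. Hence $t_k>s_k$, and that theorem follows.

For $k\ge19$, we have $2^{k-2}-2\ge (k-2)k^3$, so $c_k\ge1$. Since $t_k<s_k+1$, we also obtain Theorem \ref{large}. $\square$

\section{Proof of Theorem \ref{dichotomy}}
In this section and the next, a \emph{sphere with $k$ colours} is a balanced homology sphere of dimension $k-1$, together with its colouring. Every balanced triangulation of $S^{k-1}$ is one. Its vertex links are spheres with $k-1$ colours. Every face of size $k-1$ lies in exactly two facets, and any two facets are joined by a chain of adjacent facets. Consequently, \emph{a sphere contains no other sphere of the same dimension}.

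We need two standard operations from the theory of the lower bound theorem; see, for example, \cite{Kalai,Swartz}. Both preserve the class of homology spheres, by Alexander duality and the Mayer--Vietoris sequence.

\textbf{Prime decomposition.} Suppose that $k\ge3$ and that $F$ is a missing facet of a sphere $K$. Then $K\cup\{F\}$ is a union of two spheres $K_1,K_2$ meeting exactly in the simplex $F$. We write $K=K_1\#K_2$ and call $K$ their connected sum. Repeating this expresses $K$ as a connected sum of prime \emph{pieces}, which are the nodes of a tree. The following properties hold by induction.
\begin{itemize}
\item Each facet of $K$ lies in exactly one piece. A piece of degree $j$ in the tree has exactly $j$ facets that are not facets of $K$.
\item A set of at most $k-1$ vertices of a piece is a face of that piece if and only if it is a face of $K$.
\item The quantities $v-k$, $f-2$ and $\Delta$ are additive over the pieces.
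\end{itemize}

\textbf{Splitting a vertex.} Suppose that $k\ge4$, and that $\rho$ is a missing facet of $\lk w$ which is not a face of $K$. Write $\lk w=L_1\#L_2$ along $\rho$. Replace the cone $w*\lk w$ by $(w_1*L_1)\cup(w_2*L_2)$, where $w_1,w_2$ are new vertices with the colour of $w$. This is a homology ball with the same boundary, and none of its interior faces is in $K$. The result is thus a sphere. It has one more vertex and two more facets, namely $\rho\cup\{w_1\}$ and $\rho\cup\{w_2\}$. Hence its defect is $\Delta(K)-(s_k-2)$.

We also need the balanced lower bound theorem. Let $f_1(K)$ be the number of edges of the graph of $K$, and put
\[g(K)=2f_1(K)-3(k-1)v(K)+2k(k-1).\]
In terms of $h$-numbers, this is $2h_2-(k-1)h_1$.

\begin{theorem}[\textbf{Goff--Klee--Novik}, \cite{GKN}; \textbf{Klee--Novik}, \cite{KN}]\label{LBT}
Let $K$ be a sphere with $k\ge3$ colours. The graph induced by any three colour classes is generically rigid in $\mathbb R^3$, and $g(K)\ge0$. If $k\ge4$ and $g(K)=0$, then $K$ is a box or a connected sum of boxes.
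\end{theorem}

The next lemma is the McMullen--Perles--Walkup reduction used in \cite{GKN}, written as an identity.

\begin{lemma}\label{identity}
Every sphere $K$ with $k\ge4$ colours satisfies
\begin{equation}\label{MPW}
k\Delta(K)=s_{k-1}\,g(K)+\sum_{x}\Delta(\lk x),
\end{equation}
where $x$ runs over its vertices. All the defects in \eqref{MPW} are non-negative. If $K$ is prime and is not a box, then $\Delta(K)\ge s_{k-1}/k$.
\end{lemma}
\begin{proof}
The vertex links have $kf$ facets and $2f_1$ vertices in total. Moreover, $2f_1-(k-1)v=g+2(k-1)(v-k)$ and $2(k-1)s_{k-1}=2^k-4$. Therefore
\[\sum_x\Delta(\lk x)=kf-2v-(2^k-4)(v-k)-s_{k-1}g=k\Delta(K)-s_{k-1}g.\]
A sphere with three colours has defect zero by Euler's formula, so non-negativity follows by induction from Theorem \ref{LBT}. In the last assertion, that theorem gives $g(K)\ge1$.
\end{proof}

\paragraph{Proof of Theorem \ref{dichotomy}:}
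We use Theorem \ref{stability}, which is proved in the next section. Let $K$ be a sphere with $k$ colours that does not contain $B_k^-$. Let $P$ be a piece of degree at most one in its prime decomposition. Then $P$ has a facet $F_0$ such that the hypergraph $P-F_0$ lies in $K$. In particular, $P-F_0$ does not contain $B_k^-$, and $P$ is not a box. We will show that
\begin{equation}\label{goal}
\Delta(P)\ge c_k\big(v(P)-k\big),\qquad c_k=\min\left\{\frac1{C_k},\frac{s_k-2}{4k}\right\}.
\end{equation}

Starting from $P$, split vertices for as long as possible. The process stops, since $s_k>2$ and defects are non-negative. If it ends at $P^*$ after $m$ splittings, then
\begin{equation}\label{split}
\Delta(P)=\Delta(P^*)+(s_k-2)m.
\end{equation}
Let $\pi$ send each vertex of $P^*$ to the vertex of $P$ from which it came. This map preserves colours. The splittings created $2m$ facets, which we call \emph{new}. The other facets are \emph{old}, and $\pi$ maps them bijectively onto the facets of $P$. Let $F_0^*$ be the old facet over $F_0$.

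\textbf{Claim 1:} Every piece $Q$ of $P^*$ has prime vertex links.

Suppose that $\rho$ is a missing facet of $\lk_Qw$. If $\rho\in Q$, then $\rho\cup\{w\}$ is a missing facet of $Q$, which is impossible. Hence $\rho\notin Q$, and so $\rho\notin P^*$. All proper subsets of $\rho$ lie in $\lk_{P^*}w$. Thus $w$ can be split in $P^*$, a contradiction.

\textbf{Claim 2:} A piece $Q$ of $P^*$ that is a box and has degree at most two contains $F_0^*$ or a new facet.

Suppose not. Then all but at most two facets of $Q$ are old facets other than $F_0^*$. For each colour, there are $2^{k-1}>2$ disjoint pairs of facets of $Q$ that differ only in that colour. One such pair consists of old facets, and these have different images. So $\pi$ is injective on the vertices of $Q$.

Thus $\pi(Q)$ is a box whose facets lie in $P-F_0$, with at most two exceptions. As $P-F_0$ does not contain $B_k^-$, there are exactly two exceptions and they are not adjacent. Every proper subset of an exceptional facet then lies in a non-exceptional one, so it is a face of $P$. Since $P$ is prime, both exceptional facets belong to $P$. Hence $P=\pi(Q)$, a contradiction.

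Let $P^*$ have $N$ pieces, of which $N'$ are not boxes. By Claim 2, at most $N'+2m+1$ pieces have degree at most two. In a tree with at least two nodes, the number of nodes of degree at least three is at most the number of leaves minus two. Hence
\[N\le 2N'+4m.\]
This also holds when $N=1$, since $N'=m=0$ would then make $P$ a box.

Write $\sum'$ for a sum over the pieces that are not boxes. By additivity, Claim 1 and Theorem \ref{stability},
\begin{align*}
v(P)-k\le v(P^*)-k&=kN+{\sum}'\big(v(Q)-2k\big)\\
&\le 4km+{\sum}' v(Q)\le 4km+C_k\Delta(P^*).
\end{align*}
Together with \eqref{split}, this proves \eqref{goal}.

The subhypergraph $P-F_0$ has $v=v(P)>k$ vertices and $e=f(P)-1$ edges. Therefore
\[e-1=s_k(v-k)+\Delta(P)\ge(s_k+c_k)(v-k).\]
Finally, for $k\ge5$ we have $s_k-2\ge s_{k-2}$ and $4k\le k^3$, so the minimum in \eqref{goal} is $s_{k-2}/k^3$. $\square$

\section{Proof of Theorem \ref{stability}}
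Let $K$ be as in the theorem, and write $v$, $f$ and $\Delta$ for its parameters. We will use the inequality $f\le s_kv+\Delta$, which is immediate from the definition of the defect.

\subsection{The case $k\ge5$}
Let $X$ be the set of vertices whose links are boxes. Every other link is a prime sphere with $k-1\ge4$ colours. By Lemma \ref{identity}, its defect is at least $s_{k-2}/(k-1)$. Hence \eqref{MPW} gives
\begin{equation}\label{outside}
v-|X|\le\frac{k(k-1)}{s_{k-2}}\,\Delta.
\end{equation}
Put $u=(2^k-2)/(k-1)$.

\begin{lemma}\label{cluster}
Every connected component $S$ of the graph induced on $X$ meets at least $u|S|$ facets.
\end{lemma}
\begin{proof}
Each vertex of $S$ lies in $2^{k-1}$ facets. If $S$ uses at most two colours, then it meets at least $2^{k-2}|S|\ge u|S|$ facets.

Otherwise, by connectedness, some $x\in S$ has neighbours $y,z\in S$ of different colours. The boxes $\lk x$ and $\lk y$ both contain $\lk\{x,y\}$, so they have the same two vertices in each of the remaining $k-2$ colours. Thus there is a box $Q$ with $k$ colours, on vertices of $K$, in which $x$ and $y$ have the same links as in $K$. Let $S'$ be the set of all vertices of $Q$ that have the same link in $Q$ as in $K$.

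Let $w\in X$ be a vertex of $Q$. Suppose that $S'$ has two vertices whose colours differ from each other and from that of $w$. Their links contain all the edges of $Q$ at $w$. The box $\lk_Kw$ then has the same vertices as $\lk_Qw$, so $w\in S'$.

This shows first that $z\in S'$. Now that $S'$ uses three colours, it shows that every vertex of $X$ in $Q$ belongs to $S'$. The set $S'$ is connected and all its neighbours lie in $Q$. Hence $S=S'$, and the facets of $K$ meeting $S$ are exactly the facets of $Q$ meeting $S$.

If two vertices of $S$ had the same colour, we would have $Q\subset K$, and so $K=Q$. Thus the $r=|S|$ vertices of $S$ have different colours, and $S$ meets $2^k-2^{k-r}$ facets.

Suppose that $r\ge k-1$. Then $K$ contains all facets of $Q$, except possibly two of the form $\rho\cup\{w\}$ and $\rho\cup\{w'\}$. The links of $w$ and $w'$ contain all proper subsets of $\rho$. Being prime, they contain $\rho$, and again $K=Q$.

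Therefore $r\le k-2$. As $(1-2^{-r})/r$ decreases with $r$, we obtain
\[2^k-2^{k-r}\ge \frac{2^k-4}{k-2}\,r\ge ur.\qedhere\]
\end{proof}

No facet meets two components, so Lemma \ref{cluster} yields
\[|X|\le\frac fu\le\Big(1-\frac1k\Big)v+\frac{\Delta}{u}.\]
Adding \eqref{outside} and using $u\ge s_{k-2}$, we get $v/k\le k^2\Delta/s_{k-2}$. This proves Theorem \ref{stability} for $k\ge5$. $\square$

\subsection{The case $k=4$}
Now all vertex links have defect zero, so they must be treated differently. We construct many independent stresses. Local stresses were used to obtain linear lower bounds by Chudnovsky and Nevo \cite{CN} for flag spheres, and by Novik and Zheng \cite{NZ} for spheres without large missing faces.

Place the vertices of $K$ at generic points $p(x)\in\mathbb R^3$. A \emph{stress} on a graph is a real function $\omega$ on its edges with
\[\sum_{y\sim x}\omega(xy)\big(p(x)-p(y)\big)=0\qquad\text{for every vertex }x.\]
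A generically rigid graph with $v'\ge3$ vertices and $e'$ edges has a stress space of dimension $e'-3v'+6$.

Let $G_i$ be the graph of $K$ with colour $i$ deleted. By Theorem \ref{LBT} and \eqref{MPW}, the dimensions of the stress spaces of $G_1,\dots,G_4$ add up to
\begin{equation}\label{stresses}
2f_1-9v+24=g(K)=2\Delta.
\end{equation}
Each vertex link is a triangulated $2$-sphere with at least six vertices and no missing triangle. Its graph is therefore $4$-connected, and the following theorem applies to it.

\begin{theorem}[\textbf{Whiteley}, \cite{Wh}]\label{whiteley}
The graph obtained by adding one edge to a $4$-connected triangulated $2$-sphere is a generic rigidity circuit in $\mathbb R^3$. In particular, it carries a stress that is non-zero on every edge.
\end{theorem}

Put $M=101$. Call a vertex \emph{small} if it has at most $M$ neighbours, and \emph{large} otherwise. Two vertices are \emph{partners} if they are opposite vertices of a $4$-cycle that is the link of an edge of $K$. Partners have the same colour. A small vertex $a$ is \emph{loose} if it has a partner $a'$ such that some edge of $\lk a$ with a small endpoint is not an edge of $\lk a'$.

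\begin{lemma}\label{loose}
There are at most $2\cdot3^{M+1}\Delta$ loose vertices.
\end{lemma}
\begin{proof}
For each loose vertex $a$, fix a partner $a'$ and an edge $e_a$ as in the definition. Let $z,z'$ be the other two vertices of a $4$-cycle that makes $a,a'$ partners. They lie in both $\lk a$ and $\lk a'$, and they are not adjacent, since they have the same colour.

Add the edge $zz'$ to each of the two links. By Theorem \ref{whiteley}, each resulting graph has a nowhere zero stress taking the value $1$ on $zz'$. Let $\omega_a$ be the difference of these stresses. It is a stress on $G_i$, where $i$ is the colour of $a$. It is supported on $\lk a\cup\lk a'$, and $\omega_a(e_a)\ne0$.

The link of $e_a$ has at most $M$ vertices, and it contains $a$ but not $a'$. Give every vertex an independent uniform label in $\{1,2,3\}$. Select the loose vertex $a$ if it has label $1$, the vertex $a'$ has label $2$, and all other vertices of $\lk e_a$ have label $3$. This happens with probability at least $3^{-M-1}$.

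If $a\ne b$ are both selected, then neither $b$ nor $b'$ lies in $\lk e_a$, so $\omega_b(e_a)=0$. The stresses of the selected vertices are thus linearly independent. By \eqref{stresses}, at most $2\Delta$ vertices are selected, and we take expectations.
\end{proof}

Suppose that $K$ is a suspension. Then $f=4v-16$ and $\Delta=v/2-4$. Since $K$ is not a box, we have $v\ge9$, so $v\le18\Delta$. From now on we assume that $K$ is not a suspension.

Let each facet divide a weight of $1$ equally among its small vertices, if it has any. Let $\Gamma$ be the graph induced on the small vertices. The total weight of a component of $\Gamma$ is the number of facets that meet it.

\begin{lemma}\label{weight}
Let $x$ be a small vertex with no loose neighbour. Then either $x$ has weight at least $4$, or the component of $\Gamma$ containing $x$ has average weight at least $4$.
\end{lemma}
\begin{proof}
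\textbf{Case 1:} No small neighbour of $x$ has a partner.

All degrees in $\lk x$ are even and at least four. By Euler's formula, at least six of its vertices have degree four. If $y$ is one of them, then the four vertices of $\lk\{x,y\}$ have partners, so they are large. If some such $y$ is large, four facets give weight $1$ each to $x$. Otherwise, take two such vertices. They are small, so they are not adjacent in $\lk x$, and eight facets give weight $1/2$ each to $x$.

\textbf{Case 2:} Some small neighbour $a$ of $x$ has a partner $a'$.

Let $R$ be the set of small vertices of $\lk a$. Take $y\in R$ and let $C=\lk\{a,y\}$. Since $a$ is not loose, all edges of $\lk a$ at $y$ lie in $\lk a'$. So $a'$ is adjacent in $\lk y$ to every vertex of $C$. As $\lk y$ has no missing triangle, it contains the sphere $\{a,a'\}*C$. Hence
\begin{equation}\label{bipyramid}
\lk y=\{a,a'\}*\lk\{a,y\}\qquad\text{for all }y\in R,
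\end{equation}
where $\{a,a'\}$ denotes two isolated points. In particular, every triangle of $\lk a$ that meets $R$ lies in $\lk a'$.

Put $m=|R|$, and let $h$ be the number of large vertices of $\lk a$. We claim that $h\ge4$. Since $K$ is not a suspension, some triangle $\tau$ of $\lk a$ is not in $\lk a'$. Its three vertices are large. If $h=3$, every other triangle of $\lk a$ meets $R$. Then the three edges of $\tau$ lie in $\lk a'$, and $\tau$ is a missing triangle there. This proves the claim.

It follows that $a$ lies in $2(m+h)-4\ge2m+4$ facets. Also, a plane graph on $h$ vertices has at most $2h-4$ faces, so at least $2m$ triangles of $\lk a$ meet $R$.

If $a'$ is large, then \eqref{bipyramid} shows that the component of $x$ is $R\cup\{a\}$. It meets at least $2m+4$ facets through $a$ and at least $2m$ facets through $a'$. Its weight is thus at least $4(m+1)$.

If $a'$ is small, then it is not loose, because it is a neighbour of $x$ by \eqref{bipyramid}. We may therefore exchange the roles of $a$ and $a'$. The small vertices of $\lk a'$ are exactly those of $R$, and $a'$ also lies in at least $2m+4$ facets. The component of $x$ is $R\cup\{a,a'\}$, and its weight is at least $4(m+2)$.
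\end{proof}

We can now finish the proof. By Lemma \ref{weight}, at most $f/4$ small vertices have no loose neighbour. By Lemma \ref{loose}, at most $2M3^{M+1}\Delta$ vertices have a loose neighbour. A large vertex lies in at least $2(M+1)-4=200$ facets, so there are at most $4f/200$ large vertices. Since $f\le 7v/2+\Delta$, we conclude that
\[v\le\frac{27}{100}f+2M3^{M+1}\Delta\le\frac{189}{200}v+\big(1+2M3^{M+1}\big)\Delta.\]
Hence $v\le C_4\Delta$ for an absolute constant $C_4$. $\square$

\section{Discussions}
Our argument uses two hypergraphs. The multilinear one avoids all spheres that contain $B_k^-$, and a random one avoids any given balanced sphere that does not. To disprove the conjecture on $\ex(n,S^{k-1})$, one needs a single hypergraph that performs both tasks, for spheres of every size. Intersecting the two multiplies their densities, which loses too much. The multilinear hypergraph is a natural candidate, but $T$ has only $t_k^k$ coefficients, so the facets of a large sphere do not impose independent conditions on it. We have not overcome this difficulty.

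The congruence condition enters only through Theorem \ref{multi}, since Theorem \ref{dichotomy} holds for all $k\ge4$. For prime $k\ge5$, Fermat's little theorem gives $t_k=s_k$. Any bound of the form $\ex(n,B_k^-)\gg n^{k-1/s_k+\delta}$ with $\delta>0$ would extend Theorem \ref{main} to that value of $k$. The first open case is $k=5$, where the exponent to beat is $29/6$.

\end{document}
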